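\documentclass[a4paper,twoside]{amsart}

\title{Uniform denominators on projective real schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}
\newtheorem{lab}[prop]{}

\renewcommand{\subset}{\subseteq}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\du}{{\scriptscriptstyle\vee}}
\newcommand{\ol}{\overline}
\newcommand{\bil}[2]{\langle{#1},{#2}\rangle}
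\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
Let $L$, $M$ be invertible sheaves on a projective $\R$-scheme $X$,
and let $f$, $g$ be sections of their squares that are positive on a
basic closed set $K\subset X(\R)$. Scheiderer proved that $fg^n$ is a
weighted sum of squares for large $n$ if $M$ is ample, $X$ is reduced
without curve components, and $K$ is Zariski dense. We remove all
conditions on $X$ and $K$, replace $L$ by a vector bundle, and then
determine how far ampleness can be relaxed. For the theorem with
constraints we give a necessary and sufficient condition on $g$, with
$M$ arbitrary. For vector bundles without constraints, and $M$ nef, we
prove a criterion of Nakai--Moishezon type: $M$ has to have positive
degree on every subvariety on which $g$ is not zero, except for trees
of real rational curves whose thickenings have no first cohomology.
The proof rests on a Positivstellensatz without denominators, by which
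every strictly positive section is represented by a positive definite
unimodular quadratic bundle.
\end{abstract}

\maketitle


\section*{Introduction}

By a theorem of Reznick \cite{Re}, a positive definite real form
becomes a sum of squares when it is multiplied by a high power of
$\sum_ix_i^2$. Scheiderer \cite{sch:ppss} showed that any non-constant
positive definite form will do as the multiplier, and he placed this
fact in the following setting. Let $X$ be a projective $\R$-scheme,
let $K\subset X(\R)$ be given by inequalities $h_i\ge0$, and let
$f\in H^0(X,L^{\otimes2})$ and $g\in H^0(X,M^{\otimes2})$ be positive
on $K$, where $L$ and $M$ are invertible sheaves. His Theorem 4.1
states that $fg^n$ lies in the preordering generated by the $h_i$ for
all large $n$, under these assumptions: $M$ is ample, $X$ is reduced
and has no irreducible component of dimension one, the $h_i$ are
regular sections, and $K$ is Zariski dense in $X$. Whether the
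conditions on dimension and density are needed is left open in
\cite{sch:ppss} Remark 4.4. They are still present where the theorem
is applied in the recent paper \cite{BBK}. For forms on projective
space without constraints, Scheiderer \cite{sch:obs} later showed
that $fg^n$ eventually lies in the interior of the cone of sums of
squares.

The assumptions on $X$ and $K$ enter in \cite{sch:ppss} because $f$
is turned into a function with the help of a totally real divisor. One
can instead turn $f$ into a matrix, by writing $L$ as a direct summand
of a free sheaf on the affine scheme $Y=\{g\ne0\}$. The matrix form of
Schm\"udgen's theorem (\cite{Sm}, \cite{SH}, \cite{Ci}) then applies.
This short argument answers the question. It proves the
Positivstellensatz for every projective $\R$-scheme and every $K$, and
for quadratic forms on vector bundles of any rank (Theorem
\ref{main}). The result of \cite{sch:obs} extends in the same way
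(Corollary \ref{strict}).

What remains is the hypothesis that $M$ is ample, and most of this
paper is about finding its exact replacement. There are two results.
The first concerns arbitrary $M$. The conclusion of Scheiderer's
theorem holds for $g$, for all $L$ and under all additional
constraints, if and only if $Y$ becomes affine after inverting a
function $1+t$ with $t$ in the preordering, and there is no linear
obstruction (Theorem \ref{exact}).

The second and harder result concerns the case without constraints,
where more multipliers work. On $\P^1$, for instance, one may take
$g=1$. Suppose that $M$ is nef and $g>0$ on $X(\R)$. We show in
Theorem \ref{nakai} that the Positivstellensatz holds for $g$ and all
vector bundles if and only if two conditions are satisfied. First,
$(M^{\dim V}\cdot V)>0$ for every subvariety $V\not\cong\P^1_\R$ that
meets $Y$. Second, $H^1(W,\scrO_W)=0$ for every complete
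one-dimensional subscheme $W$ of $Y$. Geometrically, this means that
$Y$ is an affine scheme in which finitely many real points have been
replaced by trees of real rational curves, and that
$H^1(Y,\scrO_Y)=0$.

The main tool is a Positivstellensatz that needs no multiplier at all
(Theorem \ref{nodenom}). It says that every strictly positive section
of $L^{\otimes2}$ has the form $q(s)$, where $s$ is a global section
of $U\otimes L$ and $(U,q)$ is a unimodular quadratic bundle on $X$
which is positive definite at the real points. So multipliers are
needed only because such bundles can be nontrivial. For the
sufficiency in Theorem \ref{nakai} we show that these bundles descend
to $\Spec\scrO(Y)$. For the necessity we construct explicit bundles
that detect each way in which the criterion can fail.

The descent argument also applies to fibrations in rational curves. As
an example, the multiplier for a positive definite form may omit one
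of the variables (Corollary \ref{omit}). We give no bounds for the
exponent $n$. In the unconstrained case we do not classify the
multipliers when $M$ is not nef, or when only bundles of rank one are
considered; see Remarks \ref{limits}.

Sect.~\ref{secprelims} fixes notation and lists the theorems we quote.
Sect.~\ref{secopen} treats positive sections on open subschemes, and
Sect.~\ref{secppss} contains the results with constraints. Quadratic
bundles are studied in Sect.~\ref{seceucl}, and the criterion for nef
$M$ is proved in Sect.~\ref{secnef}.


\section{Notations and preliminaries}\label{secprelims}

\begin{lab}
Throughout, $X$ is a projective $\R$-scheme, not necessarily reduced.
We fix a closed embedding $X\subset\P^d$ and put
$p=x_0^2+\cdots+x_d^2$. Tensor powers of an invertible sheaf are
written $M^n$. For a tuple $y=(y_i)$ we put $|y|^2=\sum_iy_i^2$. A
\emph{subvariety} is an integral closed subscheme. A \emph{real line}
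is a subvariety isomorphic to $\P^1_\R$, of whatever degree.

If $s$ is a section of an invertible sheaf on a scheme $V$, then $V_s$
is the open subscheme where $s$ does not vanish. It is affine if $V$
is affine. From now on $M$ is an invertible sheaf on $X$, and
$$g\in H^0(X,M^2),\qquad Y=X_g.$$
\end{lab}

\begin{lab}
Let $E$ be a vector bundle, that is, a locally free sheaf of finite
rank. A section $f$ of $S^2E$ is a quadratic form on $E^\du$. It is
\emph{positive} at a real point if it is positive definite on the
fibre. Each section $s$ of $E$ has a square $s^2$ in $S^2E$. For
invertible $E$ these are the notions of \cite{sch:ppss}. If $f$ is
positive on a compact set of real points and $f'$ is another section
of $S^2E$, then $f-\epsilon f'$ is positive on this set for small
$\epsilon>0$.
\end{lab}

\begin{lab}
A \emph{system of constraints} on an $\R$-scheme $V$ of finite type is
a sequence of sections $h_i\in H^0(V,N_i^2)$ ($i=1,\dots,r$) with
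$N_i$ invertible. It defines the set
$$K\>=\>\{\xi\in V(\R)\colon h_1(\xi)\ge0,\dots,h_r(\xi)\ge0\},$$
which is compact when $V=X$. For $e\in\{0,1\}^r$ write
$h^e=\prod_ih_i^{e_i}$ and $N^{\pm e}=\bigotimes_iN_i^{\pm e_i}$. Let
$T_V(E)\subset H^0(V,S^2E)$ be the set of finite sums of elements
$$h^es^2,\qquad e\in\{0,1\}^r,\quad s\in H^0(V,E\otimes N^{-e}).$$
Then $T_V:=T_V(\scrO_V)$ is a preordering of the ring $\scrO(V)$, and
$T_V\cdot T_V(E)\subset T_V(E)$. Open subschemes carry the restricted
constraints. For $r=0$ we write $\Sigma$ in place of~$T$.
\end{lab}

\begin{lab}\label{clear}
A section of a coherent sheaf over $V_s$ extends to $V$ after
multiplication by a power of $s$, and a section over $V$ that vanishes
on $V_s$ is killed by a power of $s$ (\cite{H} II.5.14). So for
$f\in H^0(X,S^2E)$ we have $f|_Y\in T_Y(E)$ if and only if
$fg^n\in T_X(E\otimes M^n)$ for some, and then for all large, even
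$n$. Odd exponents are covered by applying this to $fg$. Likewise, if
$u\in\scrO(Y)$ and $f\in H^0(Y,S^2E)$ restricts to an element of
$T_{Y_u}(E)$, then $u^{2k}f\in T_Y(E)$ for large $k$.
\end{lab}

\begin{lab}
We use two theorems from real algebra. Let $V$ be affine of finite
type over $\R$. Schm\"udgen's theorem \cite{Sm} says that, if
$a_1,\dots,a_m\in\scrO(V)$ and the set
$\{a_1\ge0,\dots,a_m\ge0\}\subset V(\R)$ is compact, then every
element of $\scrO(V)$ that is positive on this set lies in the
preordering generated by the $a_i$. (To deduce this from the case
$V=\A^n$, add the equations of $V$ with both signs.) The real
Nullstellensatz (\cite{BCR} Ch.~4) says that, if $a\in\scrO(V)$
vanishes on $V(\R)$, then $-a^{2l}\in\Sigma_V$ for some $l\ge1$. In
particular, a closed subset of $V$ without real points lies in the
zero set of an element of $1+\Sigma_V$.
\end{lab}

\begin{lab}\label{neffacts}
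Assume that $M$ is nef, i.e.\ has degree $\ge0$ on every curve in $X$.
The following results are needed in Sect.~\ref{secnef} only.
\begin{itemize}
\item[(a)]
For a subvariety $V$ of dimension $k\ge1$ the intersection number
$(M^k\cdot V)$ is nonnegative. It is positive if and only if
$M^{2n}(-1)|_V$ has a nonzero section for some $n\ge1$ (\cite{La}
Sect.\ 1.4 and 2.2, \cite{Bi}).
\item[(b)]
(Fujita) If $F$ is coherent on $X$, there is $k_0$ such that
$H^i(X,F(k)\otimes M^n)=0$ for all $i\ge1$, $k\ge k_0$ and $n\ge0$
(\cite{La} Thm.\ 1.4.35).
\item[(c)]
(Nakamaye; for arbitrary projective schemes, Birkar \cite{Bi}) For
sufficiently divisible $n$, the base locus of $M^n(-1)$ is the union
of the subvarieties $V$ of positive dimension with
$(M^{\dim V}\cdot V)=0$.
\end{itemize}
\end{lab}


\section{Positive sections on open subschemes}\label{secopen}

For free $E$ and $N_i$, the next statement is the matrix version of
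Schm\"udgen's theorem, see \cite{SH} and \cite{Ci}. We include a proof.

\begin{prop}\label{affine}
Let $V$ be an affine $\R$-scheme of finite type, with constraints for
which $K$ is compact, and let $E$ be a vector bundle on $V$. Every
$f\in H^0(V,S^2E)$ that is positive on $K$ lies in $T_V(E)$.
\end{prop}

\begin{proof}
Let the finitely many sections $b_{ij}$ generate $N_i^{-1}$. The
functions $h_ib_{ij}^2$ lie in $T_V$ and define $K$. By Schm\"udgen's
theorem, $T_V$ contains every function that is positive on $K$.

Write $E\oplus E'\cong\scrO_V^m$, and add to $f$ the sum of the
squares of a set of generators of $E'$. This gives a symmetric matrix
$\Phi$ which is positive definite on $K$. The projection to $E$ maps
$\Phi$ to $f$ and $T_V(\scrO_V^m)$ to $T_V(E)$, so it suffices to
treat $\Phi$. Choose $\delta>0$ such that $\Phi-m\delta I$ is positive
definite on $K$. By Stone--Weierstra\ss\ we can approximate its square
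root on $K$ by a matrix $R$ over $\scrO(V)$, so closely that
$(\psi_{ij})=\Phi-RR^t$ satisfies $\psi_{ii}>(m-1)\delta$ and
$|\psi_{ij}|<\delta$ ($i\ne j$) on $K$. In terms of the standard basis
$y_1,\dots,y_m$ we have
$$\sum_{i,j}\psi_{ij}y_iy_j\>=\>\sum_i\bigl(\psi_{ii}-(m-1)\delta
\bigr)y_i^2+\frac12\sum_{i<j}\sum_\pm(\delta\pm\psi_{ij})
(y_i\pm y_j)^2.$$
All coefficients on the right are positive on $K$, hence lie in $T_V$.
\end{proof}

Now fix constraints on $X$ with $K\subset Y$, and a vector bundle $E$
on $Y$. The following lemma removes a denominator. It is a variant of
the partition arguments behind the local-global principles in
\cite{KMS} and \cite{sch:surf}.

\begin{lem}\label{remove}
Assume that $T_Y$ contains every function that is positive on $K$. Let
$f=t_1-t_2$ with $t_1,t_2\in T_Y(E)$. If
$v(f-\epsilon t_2)\in T_Y(E)$ for some $\epsilon>0$ and some
$v\in\scrO(Y)$ that is positive on $K$, then $f\in T_Y(E)$.
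\end{lem}

\begin{proof}
After scaling we have $0<v<1$ on $K$. Put $\beta=(1-v)^j$ and
$\alpha=\sum_{i=0}^{j-1}(1-v)^i$. Then $\alpha v+\beta=1$, and so
$$f\>=\>\alpha\cdot v(f-\epsilon t_2)+\beta\,t_1+
(\epsilon\alpha v-\beta)\,t_2.$$
For large $j$, the functions $\alpha$, $\beta$ and
$\epsilon\alpha v-\beta$ are positive on $K$.
\end{proof}

\begin{prop}\label{realaffine}
Assume that $Y_u$ is affine for some $u\in1+T_Y$. Then every
$f\in T_Y(E)-T_Y(E)$ that is positive on $K$ lies in $T_Y(E)$.
\end{prop}

\begin{proof}
We have $K\subset Y_u$. By \ref{affine} and \ref{clear}, any section
that is positive on $K$ is brought into $T_Y(E)$ by an even power of
$u$, and similarly for functions. So it suffices to verify the first
hypothesis of Lemma \ref{remove}. Let $a\in\scrO(Y)$ be positive on
$K$, and choose $c,\epsilon>0$ with $a>\epsilon$ and $u^2+a^2<c$ on
$K$. For large $k$ the elements
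$$u-1,\qquad u^{2k}(a-\epsilon),\qquad u^{2k}(c-u^2-a^2)$$
lie in $T_Y$. Read as polynomials in two variables $u$ and $a$, they
define a compact subset of $\R^2$ on which $a>0$. Schm\"udgen's
theorem in the plane gives $a\in T_Y$.
\end{proof}


\section{The Positivstellensatz with constraints}\label{secppss}

In this section we fix constraints $h_1,\dots,h_r$ on $X$, and we
assume that $g$ is positive on $K$.

\begin{thm}\label{main}
Let $X$ be any projective $\R$-scheme. Assume that $M$ is ample or,
more generally, that $Y=X_g$ is affine. Let $E$ be a vector bundle on
$X$, and let $f\in H^0(X,S^2E)$ be positive on $K$. Then for all large
$n$ there is an identity
\begin{equation}\label{eqpo}
fg^n\>=\>\sum_{e\in\{0,1\}^r}s_e\,h^e,
\end{equation}
in which $s_e$ is a sum of squares of global sections of
$E\otimes M^n\otimes N^{-e}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{affine} to $f|_Y$ and to $fg|_Y$, and use
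\ref{clear}.
\end{proof}

The next corollary extends \cite{sch:obs}, whose argument we adapt.

\begin{cor}\label{strict}
If $M$ is ample, then for all large $n$ the term $s_0$ in \eqref{eqpo}
can be taken to be the sum of the squares of a basis of
$H^0(X,E\otimes M^n)$.
\end{cor}

\begin{proof}
Write $T$ for the union of the cones $T_X(E\otimes M^n)$. Let $M^m$ be
very ample, and let $y$ be a basis of $H^0(X,M^m)$. Put
$b=\epsilon|y|^2$, with $\epsilon>0$ so small that $a=g^m-b$ is
positive on $K$. There is $j_0$ such that
$H^0(E\otimes M^j)\otimes H^0(M^m)\to H^0(E\otimes M^{j+m})$ is onto
for all $j\ge j_0$. Fix $j$ with $j_0\le j<j_0+m$, and put $f'=fg^j$.

By Theorem \ref{main}, the sections $f'a^i$, $f'ba^i$, $f'b^i$ and
$f'ab^i$ lie in $T$ for large $i$. Multiplying by squares, we get
$f'a^ib^k\in T$ whenever $i+k$ is large. Expanding $g^{ml}=(a+b)^l$
shows $f'g^{ml}-f'b^l\in T$ for large $l$. Let $z$ be a basis of
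$H^0(E\otimes M^j)$, and let $\delta>0$ be small. Then also
$(f'-\delta|z|^2)b^l\in T$ for large $l$. Hence
$fg^{j+ml}\in\delta|z|^2b^l+T$. The first summand is the sum of the
squares of a spanning set of $H^0(E\otimes M^{j+ml})$. Diagonalizing
its Gram tensor turns this set into a basis.
\end{proof}

We now determine the sections $g$ for which the conclusion of
\cite{sch:ppss} Theorem 4.1 holds, making no assumption on $M$.

\begin{thm}\label{exact}
The following conditions are equivalent.
\begin{itemize}
\item[(i)]
Whenever finitely many constraints are adjoined to $h_1,\dots,h_r$,
defining $K'\subset K$, and $f\in H^0(X,L^2)$ is positive on $K'$ with
$L$ invertible, $fg^n$ satisfies an identity \eqref{eqpo} for the
enlarged system and all large $n$.
\item[(ii)]
{\rm(a)} There is $u\in1+T_Y$ such that $Y_u$ is affine, and
{\rm(b)} for every invertible sheaf $L$ on $X$, the cone $T_Y(L)$
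spans the vector space $H^0(Y,L^2)$.
\end{itemize}
\end{thm}

For $r=0$, condition (b) says that $S^2H^0(Y,L)\to H^0(Y,L^2)$ is
onto. This can be checked over $\CC$.

\begin{proof}
Conditions (a) and (b) persist when constraints are adjoined. So (ii)
implies (i), by Proposition \ref{realaffine} applied to $f$ and $fg$.

Assume (i), and adjoin the constraint $-p$. Then $K'$ is empty, and we
may take $f=-1$. By \ref{clear} we get $-1=t-pt'$ with $t\in T_Y$ and
$t'\in T_Y(\scrO(-1))$. Put $u=1+t=pt'$. Then $Y_u$ is the locus where
$t'$ does not vanish on the affine scheme $(X_p)_g$, which proves (a).
Next adjoin the constraint $-1$. Again $K'$ is empty, and the enlarged
cone on $Y$ is $T_Y(L)-T_Y(L)$. Any $f\in H^0(Y,L^2)$ extends to $X$
after multiplication by an even power of $g$, so it lies in this cone.
This proves (b).
\end{proof}

\begin{rem}\label{blowup}
Condition (ii) does not force $Y$ to be affine. Let $r=0$, let $g$ be
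a non-constant positive definite form on $\P^m$ with $m\ge2$, and let
$X$ be the blow-up of $\P^m$ in a nonreal closed point of $\P^m_g$,
with ideal sheaf $I$. Any element of $1+\Sigma$ on $\P^m_g$ that
vanishes at this point gives (a). The direct images of $L$ and $L^2$
on $\P^m$ have the form $I^k(j)$ and $I^{2k}(2j)$ with $k\ge0$, which
gives (b).
\end{rem}

\begin{rem}
The necessity of (a) does not depend on allowing $K'$ to be empty.
Let $r=0$, let $X$ be integral of positive dimension with $X(\R)$
Zariski dense, and assume (i) only for Zariski dense $K'$. Small balls
around nonsingular real points are Zariski dense, and each is defined
by a quadratic form $h_0$. A section that is positive on such a ball
and negative at some real point cannot be represented without using
$h_0$. Hence there is $0\ne b\in H^0(Y,\scrO(-1))$. Now choose the
ball such that $pb^2>\epsilon>0$ on it. Then
$pb^2-\epsilon=\sigma+h_0\sigma'$ with sums of squares $\sigma$,
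$\sigma'$ on $Y$. If $cp-h_0$ is positive definite, where $c\in\R$,
then $u=\epsilon^{-1}p(b^2+c\sigma')$ lies in $1+\Sigma_Y$, and $Y_u$
is affine as before.
\end{rem}


\section{Euclidean bundles}\label{seceucl}

From now on there are no constraints. Positive means positive on
$X(\R)$, and we assume that $g$ is positive. Thus $Y(\R)=X(\R)$.

\begin{dfn}
A \emph{euclidean bundle} on $X$ is a vector bundle $U$ with a
quadratic form $q\in H^0(X,S^2U^\du)$ that is nondegenerate at every
point of $X$ and positive definite at every real point.

We call $g$ \emph{universal} if, for every vector bundle $E$ on $X$
and every positive $f\in H^0(X,S^2E)$, the product $fg^n$ is a sum of
squares of global sections of $E\otimes M^n$ for all large $n$.
\end{dfn}

\begin{lab}\label{reduction}
Euclidean bundles on $\P^2$ were studied in \cite{KOP}. We will obtain
ours by the standard process of isotropic reduction (see e.g.\
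\cite{Ku}). Let $(P,Q)$ be a nondegenerate quadratic bundle of
signature $(m+k,k)$ at every real point, and let $S\subset P$ be a
subbundle of rank $k$ on which $Q$ vanishes. Then $S^\perp/S$, with
the form induced by $Q$, is a euclidean bundle of rank $m$. It is the
middle cohomology of the complex $S\to P\to S^\du$.
\end{lab}

\begin{thm}\label{nodenom}
Let $E$ be a vector bundle on the projective $\R$-scheme $X$, and let
$f\in H^0(X,S^2E)$ be positive. There are a euclidean bundle $(U,q)$
on $X$ and a homomorphism $j\colon E^\du\to U$ with $f=q\circ j$. In
particular, if $E=L$ is invertible, then $f=q(s)$ for some
$s\in H^0(X,U\otimes L)$.
\end{thm}

\begin{proof}
We may assume that $X$ is connected. Let $z$ be a tuple of sections
that generates $E(k)$, for some $k\ge0$. For small $\epsilon>0$ and
large $l$, the section $(fp^k-\epsilon|z|^2)p^l$ is a sum of squares,
by Theorem \ref{main}. Moreover $|z|^2p^l$ is a sum of squares of
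sections that generate $E(k+l)$. Take $k+l=2n$ even, and put $w=p^n$.
We obtain
$$w^2f\>=\>a_1^2+\cdots+a_m^2,$$
where $a_1,\dots,a_m$ generate $E(2n)$. With $S=E^\du(-2n)$, the map
$a=(a_i)\colon S\to\scrO^m$ is therefore injective on every fibre.

Let $F\colon E^\du\to E$ be the symmetric map with
$\bil\alpha{F\alpha}=f(\alpha)$. On $P=\scrO^m\oplus E^\du\oplus E$
consider the form $Q(y,\alpha,\beta)=|y|^2-\bil\alpha\beta$. Embed $S$
as a subbundle of $P$ by
$$\iota(\sigma)\>=\>(a\sigma,\,w\sigma,\,wF\sigma).$$
Since $Q(\iota\sigma)=|a\sigma|^2-w^2f(\sigma)=0$, the bundle
$U=S^\perp/S$ is euclidean by \ref{reduction}. Define
$j(\alpha)=(0,\alpha,-F\alpha)$. This is orthogonal to
$\iota(\sigma)$, because $\bil\alpha{wF\sigma}=\bil{w\sigma}{F\alpha}$.
So $j$ induces a map $E^\du\to U$, and $Q(j\alpha)=f(\alpha)$.
\end{proof}

\begin{cor}\label{universal}
The section $g$ is universal if and only if $q|_Y\in\Sigma_Y(U^\du)$
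for every euclidean bundle $(U,q)$ on $X$. In this case each $U|_Y$ is
a direct summand of a free sheaf, and $U$ is free on every subscheme
$V$ of $Y$ for which $\scrO(V)$ is a local ring.
\end{cor}

\begin{proof}
The equivalence follows from \ref{clear} and Theorem \ref{nodenom},
the latter applied to $f$ and $fg$. A representation of $q|_Y$ as a
sum of $m$ squares is an isometric map $U|_Y\to\scrO_Y^m$, and its
adjoint is a left inverse. So $U|_V$ is the image of an idempotent
matrix over $\scrO(V)$. Over a local ring such a matrix can be
diagonalized.
\end{proof}

\begin{lab}\label{testbundles}
We test universality on the following bundles. Let $b$ and $c$ be
tuples of real forms in $x_0,\dots,x_d$, of degrees $k$ and $l$
respectively. Let $b\otimes c$ be the tuple of all products $b_ic_j$,
and let $m$ be its length. Put
$$P=\scrO^m\oplus\scrO(l-k)\oplus\scrO(k-l),\qquad
Q(y,\alpha,\beta)=|y|^2-\alpha\beta,$$
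and
$$\iota\>=\>\bigl(b\otimes c,\,|c|^2,\,|b|^2\bigr)\colon\
S=\scrO(-k-l)\>\to\>P.$$
Then $Q\circ\iota=0$. If $\iota$ has no zero, real or not, then
\ref{reduction} gives a euclidean bundle $U(b,c)$ of rank $m$.
\end{lab}

\begin{lem}\label{test1}
Let $g$ be universal, and let $V\subset X$ be a subvariety of positive
dimension that meets $Y$ and has only finitely many real points. Then
$M^{2n}(-1)|_V$ has a nonzero section for some $n\ge1$.
\end{lem}

\begin{proof}
Let $a$ be a tuple of forms of one degree $\nu$ whose common zero set
in $\P^d$ is the finite set $V(\R)$. Apply the real Nullstellensatz to
the function $|a|^2/p^\nu$ on $V_p$, and clear denominators. We get
$i,j\ge1$ and a sum of squares of forms $\sigma$ such that the form
$p^i|a|^{4j}+\sigma$ vanishes on $V$. By expanding the first summand
we write this form as $|b|^2$, where $b$ is a tuple of forms of some
degree $k$ whose common zeros lie in $V(\R)$.

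Let $c$ be the tuple of all monomials of degree $k+1$. The zeros of
$b\otimes c$ are real, while $|c|^2$ has no real zero. So $U=U(b,c)$
is defined. Since $|b|^2=0$ on $V$, the summand $\scrO_V(1)$ of $P|_V$
is orthogonal to $S$. It is not contained in $S$ at the generic point
of $V$, where $b\otimes c\ne0$. Hence there is a nonzero map
$\scrO_V(1)\to U|_V$. By Corollary \ref{universal}, $U$ embeds into a
free sheaf on $V\cap Y$. So $\scrO(-1)$ has a nonzero section on
$V\cap Y$, and we multiply it by a power of $g$.
\end{proof}

\begin{lem}\label{test2}
Let $g$ be universal, and let $W$ be a one-dimensional closed
subscheme of $X$ that is contained in $Y$. Then $H^1(W,\scrO_W)=0$.
\end{lem}

\begin{proof}
We may assume that $W$ is connected, so that $\scrO(W)$ is local. All
cohomology is taken on $W$. Suppose that
$\gamma=\dim_\R H^1(\scrO_W)$ is positive. Let $c$ be the tuple of all
monomials of a large degree $k$, and let $U=U(c,c)$. Here
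$P=\scrO^{m+2}$, and the components of $\iota$ span the space of forms
of degree $2k$. By Corollary \ref{universal} the bundle $U|_W$ is
free, so $\dim H^1(U)=m\gamma$.

For large $k$ the map $H^0(P)\to H^0(S^\du)$ is onto, and so
$H^1(S^\perp)\to H^1(P)$ is injective. Moreover $H^1(U)$ is the
cokernel of $H^1(S)\to H^1(S^\perp)$. If $\rho$ denotes the rank of
$H^1(S)\to H^1(P)$, it follows that $m\gamma\le(m+2)\gamma-\rho$.
Thus $\rho\le2\gamma$.

Let $\omega$ be the dualizing sheaf of $W$ (\cite{H} III.7.5). By
duality, $\rho$ is the dimension of the subspace of $H^0(\omega(2k))$
spanned by the products of sections of $\omega$ with forms of degree
$2k$. As $\gamma>0$, the sheaf $\omega$ has a nonzero section. It
generates a subsheaf $\scrO_{W'}$, for a closed subscheme $W'$ of $W$.
Duality gives $H^1(\scrO_{W'})\ne0$, so $\dim W'=1$. For large $k$ we
get $\rho\ge\dim H^0(\scrO_{W'}(2k))$, which is unbounded. This is a
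contradiction.
\end{proof}

For the third test we let euclidean bundles degenerate to a proper
subsheaf of a free sheaf.

\begin{lem}\label{test3}
Let $g$ be universal, and let $V\subset X$ be a subvariety of
dimension $\ge2$ that meets $Y$. Then $\scrO(V\cap Y)$ contains an
element that is transcendental over $\R$.
\end{lem}

\begin{proof}
Otherwise the domain $R=\scrO(V\cap Y)$ is $\R$ or $\CC$. Put
$\kappa=\dim_\R R$. Choose a general linear form $\ell$, and then a
general positive definite quadratic form $v$. Then $\ell,v$ is a
regular sequence on $V$, and its zero scheme $\Gamma\subset V$ meets
$Y$. Indeed, $\dim\Gamma=\dim V-2\ge0$, whereas
$\dim(\Gamma\setminus Y)\le\dim V-3$. Write $v=|c|^2$ with a basis $c$
of the linear forms, and put $b_t=(\ell,tc)$. Construction
\ref{testbundles}, applied to $b_t$ and $c$, gives complexes
$$C_t\colon\quad\scrO_V(-2)\>\overset{\iota_t}{\longrightarrow}\>
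\scrO_V^{m+2}\>\longrightarrow\>\scrO_V(2)$$
in degrees $-1,0,1$, which depend polynomially on $t$. Let $U_t$ be
the middle cohomology sheaf. Each $\iota_t$ is injective as a map of
sheaves, so
$$\mathbb H^0(V,C_t\otimes M^{2n})\>=\>H^0(V,U_t\otimes M^{2n}).$$

For real $t\ne0$ we have $U_t=U(b_t,c)|_V$. This bundle is free of
rank $m$ on $V\cap Y$, by Corollary \ref{universal}. Hence
\begin{equation}\label{eqsemi}
\dim_\R H^0(V,U_t\otimes M^{2n})\>\ge\>m\kappa
\end{equation}
for some $n$ depending on $t$. As $\R$ is uncountable, one $n$ works
for infinitely many $t$. The $C_t$ form a complex of vector bundles on
$V\times\A^1$. After twisting by $M^{2n}$, its derived direct image on
$\A^1$ is a perfect complex compatible with base change. So the
dimension of $\mathbb H^0$ is upper semicontinuous in $t$ for the
Zariski topology, and \eqref{eqsemi} holds for $t=0$ as well.

We compute $U_0$. Write local sections of $\scrO_V^{m+2}$ as
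$(y,y',\alpha,\beta)$, in such a way that
$\iota_0=(\ell c,0,v,\ell^2)$. Such a section is orthogonal to
$\iota_0$ if and only if $2\ell\bil cy=\ell^2\alpha+v\beta$. Since
$\ell,v$ is a regular sequence, this means $\beta=\ell\beta'$ and
$2\bil cy=\ell\alpha+v\beta'$. Send the section to
$(y-\beta'c,\,y')\in\scrO_V^m$, and note that
$$2\bil c{y-\beta'c}\>=\>\ell\alpha-v\beta'.$$
If the image is zero, then $\ell\alpha=v\beta'$. So $\beta'=\ell\tau$
and $\alpha=v\tau$ for some $\tau$, and the section is
$\iota_0(\tau)$. We have thus embedded $U_0$ into the sheaf of those
$(y,y')\in\scrO_V^m$ for which $\bil cy$ vanishes on $\Gamma$. At a
point of $\Gamma\cap Y$, some standard basis vector violates this
condition. Division by $g^n$ therefore embeds
$H^0(V,U_0\otimes M^{2n})$ into a proper subspace of $R^m$, which
contradicts \eqref{eqsemi}.
\end{proof}


\section{Nef denominators}\label{secnef}

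We keep the conventions of Sect.~\ref{seceucl}. Put
$Z=\Spec\scrO(Y)$, and let $\pi\colon Y\to Z$ be the canonical
morphism. Note that $\pi_*\scrO_Y=\scrO_Z$.

\begin{thm}\label{nakai}
Let $X$ be a projective $\R$-scheme, let $M$ be nef, and let
$g\in H^0(X,M^2)$ be positive on $X(\R)$. With $Y=X_g$, the following
conditions are equivalent.
\begin{itemize}
\item[(i)]
For every vector bundle $E$ on $X$ and every positive
$f\in H^0(X,S^2E)$, the product $fg^n$ is a sum of squares for all
large $n$.
\item[(ii)]
$(M^{\dim V}\cdot V)>0$ for every subvariety $V\subset X$ of positive
dimension that meets $Y$ and is not a real line, and
$H^1(W,\scrO_W)=0$ for every one-dimensional closed subscheme $W$ of
$X$ that is contained in $Y$.
\item[(iii)]
$Z$ is of finite type, $\pi$ is proper, $H^1(Y,\scrO_Y)=0$, and $\pi$
is an isomorphism over the complement of finitely many real points,
whose reduced fibres are finite unions of real lines.
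\end{itemize}
\end{thm}

The proof needs four lemmas. The first two are in the spirit of
Goodman and Hartshorne \cite{GH}, and they do not use that $g$ is
positive.

\begin{lem}\label{fujita}
Let $M$ be nef and $a\in\scrO(Y)$. If $\scrO(-1)|_{Y_a}$ is generated
by global sections, then $Y_a$ is affine.
\end{lem}

\begin{proof}
Let $F$ be coherent on $Y_a$, and extend it to a coherent sheaf on
$X$. The group $H^i(Y_a,F(k))$ is the localization at $a$ of
$\varinjlim_nH^i(X,F(k)\otimes M^{2n})$. By \ref{neffacts}(b) it
vanishes for $i\ge1$ and large $k$. By hypothesis there is an exact
sequence $0\to F'\to F(k)^{\oplus l}\to F\to0$ on $Y_a$. So
$H^i(Y_a,F)$ embeds into $H^{i+1}(Y_a,F')$ for $i\ge1$. Descending
induction on $i$ gives $H^i(Y_a,F)=0$ for all $F$ and all $i\ge1$, and
Serre's criterion applies.
\end{proof}

\begin{lem}\label{contract}
Let $M$ be nef, and assume that the base locus $W\subset Y$ of
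$\scrO(-1)|_Y$ is closed in $X$. Then $Z$ is of finite type and $\pi$
is proper. The set $\pi(W)$ is finite, its preimage is $W$, and $\pi$
is an isomorphism over its complement.
\end{lem}

\begin{proof}
Among the functions $x_ib$ with $b\in H^0(Y,\scrO(-1))$, choose
$u_1,\dots,u_l$ with common zero set $W$. Each $Y_{u_i}$ is affine by
Lemma \ref{fujita}. So there is a finitely generated subalgebra
$A\subset\scrO(Y)$ that contains the $u_i$ and satisfies
$A_{u_i}=\scrO(Y_{u_i})$ for all $i$. Let $\ol Y$ be the
scheme-theoretic closure in $X\times\Spec A$ of the graph of
$Y\to\Spec A$. It contains $Y$ as an open subscheme and is projective
over $A$. Let $\rho\colon\ol Y\to\ol Z=\Spec\scrO(\ol Y)$ be the Stein
factorization. Then $\ol Z$ is of finite type, and $\rho$ has
connected fibres (\cite{H} III.11.3).

Over $\Spec A_{u_i}$ the graph is a section of the projection, hence
closed. So $\ol Y_{u_i}=Y_{u_i}$, and $\rho$ maps it isomorphically
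onto $\ol Z_{u_i}$. The common zero set of the $u_i$ in $\ol Y$ is
thus the disjoint union of the closed sets $W$ and $\ol Y\setminus Y$.
By connectedness, each of the two is a union of fibres of $\rho$. Put
$\Delta=\rho(\ol Y\setminus Y)$ and $Z'=\ol Z\setminus\Delta$. Then
$Y=\rho^{-1}(Z')$, and $\rho(W)$ is a finite closed set, because $W$
is complete.

It remains to show that $Z'$ is affine, since then $Z'=Z$. Choose
$a\in\scrO(\ol Z)$ with $a=0$ on $\rho(W)$ and $a=1$ on $\Delta$. Then
$Z'_a\cong Y_a$ is affine by Lemma \ref{fujita}, and
$Z'_{1-a}=\ol Z_{1-a}$ is affine as well. Hence $Z'$ is affine
(\cite{H} exercise II.2.17).
\end{proof}

The next argument is familiar from the theory of rational
singularities, cf.\ \cite{Li}.

\begin{lem}\label{descent}
Assume that $Z$ is of finite type and $\pi$ is proper. Let
$z\in Z(\R)$ be a point whose reduced fibre $W$ is a finite union of
real lines, with $(R^1\pi_*\scrO_Y)_z=0$. Then every euclidean bundle
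$(U,q)$ on $X$ is free on the preimage of a neighborhood of $z$.
\end{lem}

\begin{proof}
On a real line we have $U\cong\bigoplus_i\scrO_{\P^1}(d_i)$. The form
$q$ is nonzero on each summand, so all $d_i\le0$. From $U\cong U^\du$
we get $\sum_id_i=0$. Hence $U$ is free on every real line.

Replace $Z$ by an affine neighborhood of $z$, and $Y$ by its preimage,
so that $H^1(Y,\scrO_Y)=0$ and all fibres have dimension $\le1$. Then
$H^2(Y,F)=0$ for coherent $F$ (\cite{H} III.11.2). So the vanishing of
$H^1$ passes to quotient sheaves, in particular to the structure
sheaves of closed subschemes.

The connected curve $W$ can be built by successively attaching a real
line $C$ to a connected union $W'$ of other real lines. The exact
sequence
$$0\to\scrO_{W'\cup C}\to\scrO_{W'}\oplus\scrO_C\to
\scrO_{W'\cap C}\to0$$
and $H^1(\scrO_{W'\cup C})=0$ show that $W'\cap C=\Spec\R$. So
trivializations of $U$ on $W'$ and on $C$ can be glued after a
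constant change of basis. It follows that $U|_W$ is free, say of
rank~$m$.

Let $I$ be the ideal sheaf of $W$, and let $W_k$ be defined by $I^k$.
Since $\scrO(Y)\to\scrO(W)=\R$ is onto, we have $H^1(Y,I)=0$. Suppose
that $U|_{W_k}$ is free. Then
$$IU/I^{k+1}U\>=\>(I/I^{k+1})\otimes U|_{W_k}$$
is a quotient of $I^{\oplus m}$, so its $H^1$ vanishes. Hence
$H^0(W_{k+1},U)\to H^0(W,U)$ is onto, and $U|_{W_{k+1}}$ is free. By
induction this holds for all $k$. The spaces $H^0(W_k,U)$ have finite
dimension, so their inverse limit maps onto $H^0(W,U)$. By the theorem
on formal functions, so does $H^0(Y,U)$. We get a map $\scrO_Y^m\to U$
that is an isomorphism along $W$. As $\pi$ is proper, it is an
isomorphism over a neighborhood of $z$.
\end{proof}

\begin{lem}\label{fibres}
Assume that $Z$ is of finite type and $\pi$ is proper, and that every
$z\in Z(\R)$ either has a finite fibre or is as in Lemma
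\ref{descent}.
\begin{itemize}
\item[(a)]
For every euclidean bundle $(U,q)$ on $X$ there is $u\in1+\Sigma_Y$
such that $q$ is a sum of squares on $Y_u$. If all fibres over nonreal
closed points are finite, one can take $u=1$.
\item[(b)]
If $E$ is a vector bundle on $X$, every positive
$f\in\Sigma_Y(E)-\Sigma_Y(E)$ lies in $\Sigma_Y(E)$.
\end{itemize}
\end{lem}

\begin{proof}
Near a point with finite fibre, $\pi$ is finite and hence an
isomorphism. It follows that $Z(\R)=\pi(Y(\R))$, and this set is
compact.

(a) Let $Z'$ be the union of the open subsets of $Z$ on whose preimage
$U$ is free (with locally constant rank). It contains $Z(\R)$ by Lemma
\ref{descent}. So $Z_u\subset Z'$ for some $u\in1+\Sigma_Z$, and we can
take $u=1$ under the additional hypothesis. Since
$\pi_*\scrO_Y=\scrO_Z$, the sheaf $U'=\pi_*U$ is a vector bundle on
$Z_u$, and $(U,q)|_{Y_u}=\pi^*(U',q')$ for a quadratic form $q'$ on
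$U'$. This form is positive on $Z_u(\R)=Z(\R)$, so it is a sum of
squares by Proposition \ref{affine}.

(b) By Proposition \ref{affine} on $Z$, all positive functions on $Y$
lie in $\Sigma_Y$. Write $f=t_1-t_2$ with $t_i\in\Sigma_Y(E)$, and
choose $\epsilon>0$ such that $f'=f-\epsilon t_2$ is positive. Some
$f'g^{2k}$ extends to a positive section on $X$. By Theorem
\ref{nodenom} and (a), $f'$ is a sum of squares on $Y_u$ for some
$u\in1+\Sigma_Y$. Now apply \ref{clear} and Lemma \ref{remove}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nakai}]
(i) $\Rightarrow$ (ii). The second condition is Lemma \ref{test2}. For
the first, let $V$ be a subvariety of dimension $k\ge1$ that meets
$Y$.

Suppose $k=1$ and $(M\cdot V)=0$. Then $g$ has no zero on $V$, so
$V\subset Y$. By Lemma \ref{test1} the curve $V$ has infinitely many
real points, hence is geometrically integral. By Lemma \ref{test2} its
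arithmetic genus is zero. So $V$ is a real line.

Suppose $k\ge2$. Lemma \ref{test3} gives a dominant morphism
$\varphi\colon V\cap Y\to\A^1$. Its image omits only finitely many
points, so $\varphi^2+\lambda$ has a zero for some real $\lambda>0$.
For large $n$, the section $g^n(\varphi^2+\lambda)$ extends to a
nonzero section of $M^{2n}|_V$ without real zeros. Let $V'$ be an
irreducible component of its zero set that meets $Y$. Then
$\dim V'=k-1\ge1$, and $V'$ has no real point. By Lemma \ref{test1}
and \ref{neffacts}(a),
$$2n\,(M^k\cdot V)\>\ge\>(M^{k-1}\cdot V')\>>\>0.$$

(ii) $\Rightarrow$ (iii). Let $W$ be the base locus of
$\scrO(-1)|_Y$. It contains every real line that lies in $Y$.
Conversely, by \ref{neffacts}(c) and (ii), each point of $W$ lies on a
real line of $M$-degree zero, and such a line is contained in $Y$. So
$W$ is the union of the real lines in $Y$.

Suppose that an irreducible component of $W$, with closure $V$ in $X$,
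has dimension $\ge2$. Then the real lines in $V\cap Y$ cover a dense
open subset of $V$. By (ii) and \ref{neffacts}(a), the sheaf
$\scrO(-1)$ has a nonzero section on $V\cap Y$. This section vanishes
on all these lines, a contradiction. So $W$ is a finite union of real
lines, and Lemma \ref{contract} applies. The theorem on formal
functions and the second condition in (ii) give $R^1\pi_*\scrO_Y=0$.
Hence $H^1(Y,\scrO_Y)=0$.

(iii) $\Rightarrow$ (i). This follows from Lemma \ref{fibres}(a) and
Corollary \ref{universal}.
\end{proof}

Taking $g=1$, we find the schemes on which no multiplier is ever
needed.

\begin{cor}
Let $X$ be a projective $\R$-scheme. All positive sections of $S^2E$
are sums of squares, for all vector bundles $E$, if and only if
$H^1(X,\scrO_X)=0$ and every irreducible component of
$X_{\mathrm{red}}$ is a point or a real line.
\qed
\end{cor}

For $X=\P^1$ this is the definite case of the classical factorization
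theorem for matrix polynomials in one variable (see \cite{CLR}). For
the corresponding question with the single bundle $E=\scrO(1)$ on a
reduced scheme with dense real points, see \cite{BSV}.

When constraints are admitted, the real lines disappear. So for nef
$M$ the hypothesis of Theorem \ref{main} is the weakest possible.

\begin{cor}
Let $M$ be nef. Fix constraints on $X$, and assume only that $g$ is
positive on $K$. The conclusion of Theorem \ref{main} holds for all
vector bundles and all enlarged systems of constraints if and only if
$Y$ is affine.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{main}. For the converse, choose $k\ge1$
such that all $N^e(k-1)$ are generated by global sections. Let
$E=\scrO(k)\oplus\scrO(-k)$, let $f$ be the section $1$ of the summand
$\scrO(k)\otimes\scrO(-k)$ of $S^2E$, and adjoin the constraint $-1$.
We get an identity $1=\sum\pm h^ess'$ on $Y$, in which each $s'$ is a
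section of some $N^{-e}(-k)$. The $s'$ have no common zero. So
$\scrO(-1)|_Y$ is generated by global sections, and Lemma \ref{fujita}
applies.
\end{proof}

Lemma \ref{fibres}(b) has a consequence for ordinary forms. It is a
homogeneous relative of the theorems on cylinders by Powers \cite{Po}
and by Escorcielo and Perrucci \cite{EP}.

\begin{cor}\label{omit}
Let $m\ge2$, and let $f\in\R[x_0,\dots,x_m]$ and
$g\in\R[x_1,\dots,x_m]$ be forms that are positive definite in their
respective variables, with $g$ not constant. Then $fg^n$ is a sum of
squares of forms for all large $n$.
\end{cor}

\begin{proof}
Let $X\subset\P^m\times\P^{m-1}$ be the blow-up of $\P^m$ in
$o=(1:0:\cdots:0)$. Pull back $f$ from the first factor and $g$ from
the second. Then $\pi$ is a $\P^1$-bundle over $Z=\P^{m-1}_g$. Both
$f$ and $fg$ are differences of sums of squares, since this is true
for every form of even degree. By Lemma \ref{fibres}(b) and
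\ref{clear}, $fg^n$ is a sum of squares on $X$ for large $n$. Restrict
this identity to $\P^m\setminus\{o\}$, where all sections of
invertible sheaves are given by forms.
\end{proof}

\begin{rems}\label{limits}
\hfil

1.\
Two variables cannot be omitted in Corollary \ref{omit}. On the plane
$x_3=\cdots=x_m=0$ the multiplier would be a constant times a power of
$x_2$. It could then be cancelled, so every positive definite ternary
form would be a sum of squares.
\smallskip

2.\
Real lines do occur in Theorem \ref{nakai}, in every dimension
$m\ge2$. Blow up two real points of $\P^m$, let $M$ correspond to the
quadrics through them, and let $g$ be the sum of the squares of a
basis of these quadrics. Then $M$ is generated by global sections, and
it contracts only the line through the two points. The conormal bundle
of this line is $\scrO(1)^{\oplus(m-1)}$, so (ii) holds.
\smallskip

3.\
Theorem \ref{nakai} is false without the hypothesis that $M$ is nef.
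Let $X$ be the blow-up of $\P^2$ in a nonreal closed point $y$ of
$\P^2_p$, and let $g=ps^2$, where $s$ defines the exceptional divisor.
Then $Y=\P^2_p\setminus\{y\}$. Vector bundles on $Y$ and their
sections extend to the nonsingular affine surface $\P^2_p$. So (i)
holds by Proposition \ref{affine}, while (iii) fails. Corollary
\ref{universal}, Lemmas \ref{test1}--\ref{test3} and the implication
(iii) $\Rightarrow$ (i) are valid for every $M$, but we have no
geometric description of all universal $g$.
\smallskip

4.\
Condition (i) becomes strictly weaker if it is required for invertible
$E$ only, as Remark \ref{blowup} shows. We do not know a geometric
criterion for this weaker property.
\end{rems}


\begin{thebibliography}{99}

\bibitem{BBK}
L.~Baldi, G.~Blekherman, K.~Kozhasov, D.~Plaumann, B.~Reznick,
R.~Sinn: Stubborn polynomials. Preprint, arXiv:2602.01191.

\bibitem{Bi}
C.~Birkar: The augmented base locus of real divisors over arbitrary
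fields. Math.\ Ann.\ \textbf{368}, 905--921 (2017); arXiv:1312.0239.

\bibitem{BSV}
G.~Blekherman, R.~Sinn, M.~Velasco: Do sums of squares dream of free
resolutions? SIAM J.\ Appl.\ Algebra Geom.\ \textbf{1}, 175--199
(2017).

\bibitem{BCR}
J.~Bochnak, M.~Coste, M.-F.~Roy: \emph{Real Algebraic Geometry}.
Springer, Berlin, 1998.

\bibitem{CLR}
M.\,D.~Choi, T.\,Y.~Lam, B.~Reznick: Real zeros of positive
semidefinite forms~I. Math.~Z.\ \textbf{171}, 1--26 (1980).

\bibitem{Ci}
J.~Cimpri\v c: Strict Positivstellens\"atze for matrix polynomials
with scalar constraints. Linear Algebra Appl.\ \textbf{434},
1879--1883 (2011).

\bibitem{EP}
P.~Escorcielo, D.~Perrucci: A version of Putinar's Positivstellensatz
for cylinders. J.~Pure Appl.\ Algebra \textbf{224} (2020);
arXiv:1811.03586.

\bibitem{GH}
J.\,E.~Goodman, R.~Hartshorne: Schemes with finite-dimensional
cohomology groups. Amer.\ J.\ Math.\ \textbf{91}, 258--266 (1969).

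\bibitem{H}
R.~Hartshorne: \emph{Algebraic Geometry}. Springer, New York, 1977.

\bibitem{KOP}
M.-A.~Knus, M.~Ojanguren, R.~Parimala: Positive-definite quadratic
bundles over the plane. Comment.\ Math.\ Helv.\ \textbf{57}, 400--411
(1982).

\bibitem{KMS}
S.~Kuhlmann, M.~Marshall, N.~Schwartz: Positivity, sums of squares and
the multi-dimensional moment problem~II. Adv.\ Geom.\ \textbf{5},
583--606 (2005).

\bibitem{Ku}
A.~Kuznetsov: Quadric bundles and hyperbolic equivalence.
arXiv:2108.01546.

\bibitem{La}
R.~Lazarsfeld: \emph{Positivity in Algebraic Geometry~I}. Springer,
Berlin, 2004.

\bibitem{Li}
J.~Lipman: Rational singularities, with applications to algebraic
surfaces and unique factorization. Publ.\ Math.\ IH\'ES \textbf{36},
195--279 (1969).

\bibitem{Po}
V.~Powers: Positive polynomials and the moment problem for cylinders
with compact cross-section. J.~Pure Appl.\ Algebra \textbf{188},
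217--226 (2004).

\bibitem{Re}
B.~Reznick: Uniform denominators in Hilbert's seventeenth problem.
Math.~Z.\ \textbf{220}, 75--97 (1995).

\bibitem{sch:surf}
C.~Scheiderer: Sums of squares on real algebraic surfaces.
Manuscripta Math.\ \textbf{119}, 395--410 (2006).

\bibitem{sch:ppss}
C.~Scheiderer: A Positivstellensatz for projective real varieties.
Manuscripta Math.\ \textbf{138}, 73--88 (2012); arXiv:1104.1772.

\bibitem{sch:obs}
C.~Scheiderer: An observation on positive definite forms.
arXiv:1602.03986.

\bibitem{SH}
C.\,W.~Scherer, C.\,W.\,J.~Hol: Matrix sum-of-squares relaxations for
robust semi-definite programs. Math.\ Program.\ \textbf{107}, 189--211
(2006).

\bibitem{Sm}
K.~Schm\"udgen: The $K$-moment problem for compact semi-algebraic
sets. Math.\ Ann.\ \textbf{289}, 203--206 (1991).

\end{thebibliography}

\end{document}
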